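\documentclass[prl,nofootinbib,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\Tr}{\mathrm{Tr}\,}
\newcommand{\im}{\mathrm{Im}\,}

\begin{document}

\title{Exact Line Shape and Sum Rules for\\ Modulated-Magnetic Feshbach Resonances}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An oscillating magnetic field induces resonances in the s-wave scattering
length of ultracold atoms. For a shallow dimer, the width, shift and
inelasticity of the principal resonance are known to be universal at lowest
order in a sinusoidal drive. We derive the exact counterpart of this result in
the zero-range limit. It holds at every frequency, and for every amplitude and
smooth waveform that keep the instantaneous scattering length finite and
positive. The scattering length is an infinite product with one resonant factor
and one mirror factor for each number of drive quanta. The elastic widths,
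positions and inelastic widths of the resonances obey three closed-form sum
rules. For a sinusoidal inverse scattering length with relative amplitude $b$,
the inelastic widths add up to exactly $b^4/16$ times the dimer binding energy.
We also obtain a dispersion relation in the $2/3$ power of the drive frequency,
which gives sharp upper and lower bounds on the frequency-integrated loss.
\end{abstract}

\maketitle

{\it Introduction.---} Interactions between ultracold atoms are usually tuned
with a magnetic Feshbach resonance \cite{Chin}. In a static field $B$, the
s-wave scattering length is
\begin{equation}\label{static}
\alpha=a_{\rm bg}\,\frac{B-B_0-\Delta}{B-B_0}.
\end{equation}
Smith \cite{Smith} showed that a parallel field
$B(t)=\bar B+\tilde B\cos\omega t$ produces a further resonance as a function of
$\omega$, the {\it modulated-magnetic Feshbach resonance} (MMFR). Set
$\hbar=m=1$, let $\bar a$ be the large positive scattering length at $\bar B$,
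and let $E_D=1/\bar a^2$ be the dimer binding energy. For the drive
\begin{equation}\label{smithdrive}
1/\alpha=(1-b\cos\omega t)/\bar a ,
\end{equation}
he found that the effective scattering length near $\omega=E_D$ is
\begin{equation}\label{smithshape}
\frac1{a(\omega)}=\frac1{\bar a}\,
\frac{\omega-\omega_0}{\omega-\omega_0-\delta}+i\gamma ,
\end{equation}
where, to lowest order in $b$,
\begin{equation}\label{smithpar}
\frac{\delta}{E_D}=\frac{b^2}2,\quad
\frac{\omega_0-E_D}{E_D}=\frac{b^2}{\sqrt2},\quad
\gamma\bar a=\frac{b^2}8 .
\end{equation}

The closest later work is by Sykes, Landa and Petrov \cite{Sykes}. They
formulated the zero-range problem for a general periodic drive and solved it for
sinusoidal $\alpha(t)$, numerically at general amplitude and analytically in the
weak and strong limits. For that waveform they found an infinite family of
resonances at which the drive causes no heating. Dauer, Pelster and Eggert
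\cite{Dauer} described the individual resonances by a simple formula with
drive-dependent parameters and traced them to Floquet bound states.
Modulation-induced resonances have since been observed \cite{Guthmann,Wang}, and
a second harmonic has been used to reduce their losses \cite{Guthmann}. With
strong and shaped drives now in use, it is natural to ask what survives of
Eqs.~\eqref{smithshape} and \eqref{smithpar} at arbitrary amplitude and
waveform. We know of no earlier exact answer.

In this letter we give one for zero-range interactions. Let the instantaneous
scattering length $\alpha(\theta)$, with $\theta=\omega t$, be any positive,
infinitely differentiable, $2\pi$-periodic function, held fixed as $\omega$
varies. Denote period averages by $\av{\cdot}$ and define
\[
\kappa=1/\alpha,\qquad \kappa_n=\av{\kappa e^{in\theta}},\qquad
\bar E=\av{\kappa^2}.
\]
We will show that
\begin{equation}\label{product}
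a(\omega)=\frac1{\kappa_0}\prod_{j=1}^\infty
\frac{\sqrt\omega-\sqrt{\nu_j}}{\sqrt\omega-\sqrt{\omega_j}}\;
\frac{\sqrt\omega-i\sqrt{\nu_j^*}}{\sqrt\omega-i\sqrt{\omega_j^*}} .
\end{equation}
The resonance frequencies $\omega_j$ and the zeros $\nu_j$ have positive real
parts and non-negative imaginary parts. Ordered by decreasing modulus, both equal
$(\bar E/j)[1+O(j^{-2})]$. A resonance that does not couple to the incoming wave
cancels against a zero. For an isolated resonance, $\nu_j-\omega_j$ is the
elastic width and $\im\omega_j$ is the inelastic width. In
Eq.~\eqref{smithshape} these are $\delta$ and $\gamma\bar a\delta$.

The three relations in Eq.~\eqref{smithpar} are replaced by three exact sum
rules:
\begin{align}
\prod_{j\ge1}\left|\frac{\nu_j}{\omega_j}\right|&=\av\alpha\,\kappa_0 ,
\label{S1}\\
\prod_{j\ge1}\frac{j\,|\omega_j|}{\bar E}&=\frac{\sqrt{\bar E}}{\kappa_0},
\label{S2}\\
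\sum_{j\ge1}\im\omega_j&=\sum_{m,n\ge1}
\frac{|\kappa_{m+n}-\kappa_m\kappa_n/\kappa_0|^2}{\sqrt{mn}} .
\label{S3}
\end{align}
For the drive \eqref{smithdrive} and every $|b|<1$, the right sides are
\begin{equation}\label{sinus}
(1-b^2)^{-1/2},\qquad (1+b^2/2)^{1/2},\qquad E_D\,b^4/16 .
\end{equation}
The lowest-order inelastic width of Ref.~\cite{Smith} is therefore the exact
total over all resonances, and it bounds each of them at any amplitude.

The two-body loss coefficient is proportional to $|\im a|$. With
$\ell=\av\alpha-1/\kappa_0$, we will also show that
\begin{equation}\label{lossbounds}
\frac\pi2\,\ell\;\le\;\int_0^\infty|\im a|\,\frac{d\omega}\omega
\;\le\;\frac{3\pi}2\,\ell .
\end{equation}
The upper bound is an equality whenever no $\omega_j$ is real. The lower bound
is attained by sinusoidal $\alpha(t)$ at every amplitude.

We first reduce the scattering problem to an operator $K$ on periodic functions
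and locate its spectrum. We then compare $K^2$ with a solvable first-order
operator. This comparison yields Eqs.~\eqref{product}--\eqref{S3}. We finish
with the dispersion relation, independent perturbative checks, and applications.

{\it Scattering from a time-periodic contact interaction.---} The radial wave
function obeys $i\partial_tu=-\partial_r^2u$, with $\partial_ru=-\kappa u$ at
$r=0$. Let $s=\sqrt\omega$. At zero collision energy,
\begin{equation}\label{wave}
u=r-\sum_n q_n\,e^{-sD_nr}e^{-in\theta},\qquad a=q_0 .
\end{equation}
Here $D_n=\sqrt{|n|}$ for $n\le0$, and $D_n=-i\sqrt n$ for the open channels
$n>0$. Let $D$ multiply $e^{-in\theta}$ by $D_n$, so that
$D^2=-i\partial_\theta$. The boundary condition becomes
\begin{equation}\label{basic}
(\kappa-sD)\,q=1,\qquad q=\sum_nq_ne^{-in\theta}.
\end{equation}
This is the zero-energy form of the Floquet equations of
Refs.~\cite{Smith,Sykes}, with no truncation. Its square-integrable solutions are
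smooth, as one sees by iterating $sDq=\kappa q-1$.

With the inner product $(f,f')=\av{f^*f'}$, define $h=\alpha^{1/2}$ and $K=hDh$.
Then
\begin{equation}\label{resolvent}
a=\big(h,(1-sK)^{-1}h\big).
\end{equation}
From now on we regard $a$ as a function of complex $s$. The operator $K$ has
compact resolvent, so $a$ is meromorphic for $s\ne0$. We call $s$ a
{\it resonance point} if $1/s$ is an eigenvalue of $K$, and we count it with
algebraic multiplicity.

The function $\kappa^{1/2}$ spans the kernel of both $K$ and $K^\dagger$. Zero is
therefore a simple eigenvalue, and its spectral projector $P_\circ$ is
orthogonal. It follows that $a$ is analytic at $s=\infty$, with value
$(h,P_\circ h)=1/\kappa_0$. We need three further properties.

(i) {\it Mirror symmetry.} Since $D_{-n}^*=iD_n$, complex conjugation of
functions transforms $K$ into $iK$. Hence
\begin{equation}\label{mirror}
a(is^*)=a(s)^* ,
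\end{equation}
and the resonance points are also symmetric under $s\to is^*$.

(ii) {\it Resonance points and zeros of $a$ lie in $0\le\arg s\le\pi/2$.} The
inner product of $q$ with Eq.~\eqref{basic} gives
\begin{equation}\label{form}
a^*=\av{\kappa|q|^2}-s\,(N_--iN_+),
\end{equation}
where $N_\pm=\sum_{\pm n>0}\sqrt{|n|}\,|q_n|^2$. A solution of the homogeneous
equation satisfies the same identity with zero on the left. At a zero or a
resonance point, therefore, $s(N_--iN_+)>0$, which proves the claim.

(iii) {\it None lies on the diagonal $s=\sigma e^{i\pi/4}$, $\sigma>0$.} We use
Sturm's nodal argument for parabolic equations (see Ref.~\cite{Angenent}). On the
diagonal, $sD$ is a real operator. For a real solution $q$,
Eq.~\eqref{wave} defines a real function $v(r,t)$, periodic in
$t=\theta/\sigma^2$, with
\[
v_t=v_{rr},\qquad v_r=-\kappa v\ \text{ at } r=0 .
\]
Also $v(0,t)=-q$, and $v>0$ for all $r$ at or beyond some $r_1$.

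Suppose that $q$ changes sign. Fix $t_0$ with $v(0,t_0)\ne0$. Since $v$ is
analytic in $r>0$, $v(\cdot,t_0)$ has finitely many zeros. By periodicity, for
any $N$ there are times $t_0<t_1<\dots<t_N$ at which $v(0,t_i)$,
$i\ge1$, alternates in sign. In the rectangle $[0,r_1]\times[t_0,t_N+1]$, let
$\Omega_i$ be the component of $\{v\ne0\}$ that contains $(0,t_i)$.

Each $\Omega_i$ reaches the edge $t=t_0$. If it did not, it would also miss the
edge $r=r_1$, on which $v>0$. Take $c>\max\kappa$ and
$w=|v|\,e^{cr-(c^2+1)t}$. This function would have a positive maximum in
$\Omega_i$. The maximum cannot be at $r=0$, where $w_r=(c-\kappa)w>0$. It cannot
be elsewhere, because $w_t\ge0$, $w_r=0$ and $w_{rr}\le0$ contradict
$w_t=w_{rr}-2cw_r-w$.

We can thus join each $(0,t_i)$ to the edge $t=t_0$ by a path in $\Omega_i$.
Consecutive paths carry opposite signs and cannot cross, so their end points are
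ordered. Then $v(\cdot,t_0)$ has at least $N-1$ zeros for every $N$, a
contradiction.

Averaging Eq.~\eqref{basic} gives $\av{\kappa q}=1$. Every real solution on the
diagonal therefore satisfies $q\ge0$, and hence
\[
\min\alpha\le q_0\le\max\alpha,\qquad |q_n|\le q_0 .
\]
So $a$ has no zero there, and the meromorphic solution $q(s)$ has no pole there.
In particular, Eq.~\eqref{basic} is solvable for every $\sigma$. A nonzero
homogeneous solution could be taken real, and adding a suitable multiple of it
would violate $q\ge0$. This proves (iii).

We write the resonance points with $\arg s<\pi/4$ as $\sqrt{\omega_j}$. By
(i)--(iii), the remaining ones are $i\sqrt{\omega_j^*}$.

{\it Zero-range solution.---} In this section and the next we choose units with
$\bar E=1$. Since $D^2$ is a first-order derivative,
$D^2\alpha+\alpha D^2=2hD^2h$. Expanding the double commutator then gives
\begin{equation}\label{split}
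K^2=L+U,\quad L=\alpha D^2\alpha,\quad
U=-\tfrac12\,h\,[D,[D,\alpha]]\,h .
\end{equation}
A similar comparison is standard for the Steklov eigenvalue problem
\cite{Girouard}. The operator $L$ is self-adjoint. Its eigenvalues are the
integers $j$, with the orthonormal eigenbasis
\[
\chi_j=\kappa\,\exp\Big(ij\int_0^\theta\kappa^2\,d\theta'\Big).
\]

The double commutator has Fourier matrix elements $(D_m-D_n)^2\alpha_{m-n}$.
Treating equal and opposite signs of $m,n$ separately, one finds
\[
|D_m-D_n|^2\le 2(m-n)^2/(1+|n|).
\]
The coefficients $\alpha_n$ decay rapidly, so by Young's inequality $U$ is
bounded from the Sobolev space $H^{-1}$ to $L^2$. Since $L$ is of first order,
this means that $\|U(1+|L|)\|\le C$ for some constant $C>0$.

Let $R_0=(L-\lambda)^{-1}$ and $R=(K^2-\lambda)^{-1}$. Outside the discs
\[
\mathcal D_j:\quad|\lambda-j|<2C/(1+|j|),
\]
we have $\|UR_0\|\le1/2$. There $R=R_0(1+UR_0)^{-1}$ exists, and
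\begin{equation}\label{Rbound}
\|R\|=O(1+|\lambda|).
\end{equation}
For large integers $J$, the circle $|\lambda|=J+\frac12$ avoids all the discs. On
it, the Hilbert--Schmidt norms satisfy
\begin{align*}
\|R_0\|_2^2&=\sum_j|\lambda-j|^{-2}=O\big((1+|\im\lambda|)^{-1}\big),\\
\|UR_0\|_2^2&\le C^2\sum_j\frac{|\lambda-j|^{-2}}{(1+|j|)^{2}}=O(J^{-2}).
\end{align*}
The second estimate follows by splitting the sum at $|j|=J/2$. The difference
$R-R_0=-RUR_0$ has trace norm at most $2\|R_0\|_2\|UR_0\|_2$. Let $P_J$ and
$P_J^0$ be the spectral projectors of $K^2$ and $L$ for the interior of the
circle. Integrating around it gives the trace-norm estimate
\begin{equation}\label{key}
\|P_J-P_J^0\|_1=O(J^{-1/2}).
\end{equation}

Equation~\eqref{key} has two immediate consequences. First, $P_J$ tends strongly
to the identity, so the generalized eigenvectors of $K$ are complete. Second,
$P_J$ has rank $2J+1$ for large $J$. The eigenvalues of $K^2$ are $0$,
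$1/\omega_j$ and $-1/\omega_j^*$, so exactly $J$ of the numbers $1/\omega_j$ lie
inside the circle. Comparing consecutive circles shows that
$1/\omega_j\in\mathcal D_j$ for large $j$. Thus $1/\omega_j=j+O(1/j)$.

{\it Frequency-dependent scattering length.---} Put $\lambda=1/s^2$. Then
$(1-sK)^{-1}=-\lambda R\,(1+sK)$, and Eq.~\eqref{resolvent} becomes
\[
a=\sum_{k=0}^4s^k(h,K^kh)-s^3\big(h,R\,(1+sK)K^5h\big).
\]
All the functions $K^kh$ are smooth. By Eq.~\eqref{Rbound},
\begin{equation}\label{adiab}
a=\av\alpha+O(s)
\end{equation}
as $s\to0$ with $\lambda$ outside the discs. This includes the circles
$|s|=\rho_J\equiv(J+\frac12)^{-1/2}$.

A pole of $a$ has order at most the multiplicity of the resonance point. We list
each point $s$ as a zero a number of times equal to its multiplicity as a
resonance point, plus the order of $a$ there (negative at a pole). By
(i)--(iii), these zeros form pairs $\sqrt{\nu_j}$ and $i\sqrt{\nu_j^*}$.

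By Eq.~\eqref{adiab}, $a$ has winding number zero on $|s|=\rho_J$. So there are
exactly $J$ pairs of zeros outside this circle. At small $s$, neither resonance
points nor zeros of $a$ occur with $\lambda$ outside the discs. Hence
$1/\nu_j=j+O(1/j)$ as well, and $\nu_j/\omega_j=1+O(j^{-2})$.

Let $a_J$ be the product \eqref{product} restricted to $j\le J$. The function
$\ln(a/a_J)$ is analytic for $|s|\ge\rho_J$ and vanishes at infinity, while
$\ln a_J$ is analytic for $|s|\le\rho_J$. On the circle, these two functions are
therefore the parts of $\ln a$ with negative and non-negative powers of $s$.
There $\ln a=\ln\av\alpha+O(\rho_J)$, so Cauchy's formula gives
\[
a_J(s)\to a(s),\qquad a_J(0)\to\av\alpha\qquad(J\to\infty).
\]
The first limit is Eq.~\eqref{product}. The second is the sum rule \eqref{S1},
because $a_J(0)=\kappa_0^{-1}\prod_{j\le J}|\nu_j/\omega_j|$.

The sum rule \eqref{S2} is an analogue of the Edward--Wu formula for the
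determinant of the Steklov problem \cite{EdwardWu}. To derive it, we switch on
the drive along
\[
\alpha^{(\tau)}=\alpha^\tau\av{\alpha^{-2\tau}}^{1/2},\qquad0\le\tau\le1 .
\]
This path keeps $\bar E=1$, and the estimates above are uniform in $\tau$. With
$f=\partial_\tau\ln\alpha^{(\tau)}$, we have $\partial_\tau K=(fK+Kf)/2$ and
$\av{\kappa^2f}=0$.

The determinant of $K$ on the range of $P_J-P_\circ$ has modulus
$\prod_{j\le J}|\omega_j|^{-1}$. Its logarithmic derivative is
\[
\Tr\big[(P_J-P_\circ)K^{-1}\partial_\tau K\big]=\Tr\big[(P_J-P_\circ)f\big].
\]
Because $|\chi_j|^2=\kappa^2$, we have $\Tr P_J^0f=(2J+1)\av{\kappa^2f}=0$. Also
$\Tr P_\circ f=\av{\kappa f}/\kappa_0=-\partial_\tau\ln\kappa_0$.
Equation~\eqref{key} now gives
\[
\partial_\tau\sum_{j\le J}\ln|\omega_j|=-\partial_\tau\ln\kappa_0+O(J^{-1/2}).
\]
At $\tau=0$, $\omega_j=1/j$ and $\kappa_0=1$. Integrating and letting
$J\to\infty$ yields $\prod_jj|\omega_j|=1/\kappa_0$. Restoring units gives
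Eq.~\eqref{S2}.

For the sum rule \eqref{S3}, we restrict $K$ to the orthogonal complement of its
kernel. Let $G=(1-P_\circ)\kappa^{1/2}$. Let $M_\pm$ multiply the modes with
$\pm n>0$ by $|n|^{-1/2}$ and annihilate the rest. Then
\[
K^{-1}=X_-+iX_+,\qquad X_\pm=GM_\pm G^\dagger ,
\]
as one checks by applying $K$. The $X_\pm$ are self-adjoint, so the operator
imaginary part of $K^{-2}$ is $X_+X_-+X_-X_+$.

The operator $V=G^\dagger G$ has matrix elements
$V_{m,-n}=\kappa_{m+n}-\kappa_m\kappa_n/\kappa_0$, which decay rapidly for
$m,n\ge1$. Hence $X_+X_-=GM_+VM_-G^\dagger$ is of trace class, and
\begin{equation}\label{trace}
\Tr(X_+X_-+X_-X_+)=2\sum_{m,n\ge1}\frac{|V_{m,-n}|^2}{\sqrt{mn}} .
\end{equation}
We evaluate the same trace by the Schur-basis method \cite{GK}.
Orthonormalizing the generalized eigenvectors in order makes $K^{-2}$
triangular, with diagonal entries $\omega_j$ and $-\omega_j^*$. This basis is
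complete by Eq.~\eqref{key}. The trace therefore equals $2\sum_j\im\omega_j$,
which proves Eq.~\eqref{S3}.

{\it Dispersion relation.---} Consider the sector $-3\pi/4\le\arg s<0$, where $a$
is analytic by (ii). Equation~\eqref{form} shows that $\im a\le0$ for
$-\pi/2\le\arg s<0$. By Eq.~\eqref{mirror}, $a$ is real on the ray
$\arg s=-3\pi/4$. Between this ray and $\arg s=-\pi/2$, the product
\eqref{product} converges uniformly, so $a$ is continuous up to $s=0$ and
$s=\infty$. The maximum principle then gives $\im a\le0$ throughout the sector.

The variable $x=s^{4/3}=\omega^{2/3}$ maps the sector onto the lower half plane.
We now use the Stieltjes representation \cite{KacKrein}, a standard source of sum
rules \cite{Bernland}. Suppose that $F$ is analytic with $\im F\le0$ in the lower
half plane, is continuous and real on the negative axis, and has a finite limit
at $-\infty$. Then $F(x)=F(-\infty)+\int_0^\infty d\mu(x')/(x'-x)$, where the
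positive measure $\mu$ is the boundary value of $-\im F/\pi$. Thus
\begin{equation}\label{disp}
a(\omega)=\frac1{\kappa_0}+\int_0^\infty\frac{d\mu(x)}{x-\omega^{2/3}+i0}.
\end{equation}
Here $d\mu=|\im a|\,dx/\pi$, plus a point mass at each real pole. Near such a
pole we write $a\simeq W_j/(\omega_j-\omega)$. Letting $x\to0$ along the negative
axis gives $\ell=\int d\mu/x$, that is,
\begin{equation}\label{lossrule}
\int_0^\infty|\im a|\,\frac{d\omega}\omega
+\pi\sum_{\omega_j\,\rm real}\frac{W_j}{\omega_j}=\frac{3\pi}2\,\ell .
\end{equation}

To bound the second term, let $\psi_j$ be a normalized eigenvector of $K$ for a
real $\omega_j$. By Eq.~\eqref{form}, $h\psi_j$ has no open-channel components.
So $\psi_j$ is also an eigenvector of $K^\dagger$, and the same holds for its
mirror image $\psi_j^*$. These vectors have no Jordan partners and can be chosen
orthogonal to each other and to $\kappa^{1/2}$. Equation~\eqref{resolvent} gives
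$W_j/\omega_j=|(\psi_j,h)|^2+|(\psi_j^*,h)|^2$. Bessel's inequality for $h$ then
reads
\begin{equation}\label{bessel}
0\le\sum_{\omega_j\,\rm real}\frac{W_j}{\omega_j}
\le\av\alpha-\frac1{\kappa_0}=\ell .
\end{equation}
Equations~\eqref{lossrule} and \eqref{bessel} prove Eq.~\eqref{lossbounds}.

If all the $\omega_j$ are real, completeness makes the upper bound in
Eq.~\eqref{bessel} an equality. By Eq.~\eqref{S3}, they are all real exactly when
$\kappa_{m+n}\kappa_0=\kappa_m\kappa_n$ for all $m,n\ge1$. This means
$\kappa_n=\kappa_0z^n$ for $n\ge0$, with $|z|<1$, or
\[
\kappa=\kappa_0\,\frac{1-|z|^2}{|1-ze^{-i\theta}|^2}.
\]
Equivalently, $\alpha$ is a constant plus a first harmonic. The waveform of
Ref.~\cite{Sykes} is thus the only one for which every $\omega_j$ is real, and it
minimizes the integrated loss at given $\ell$. A waveform of this rational type
also appears as a non-ionizing drive in one dimension \cite{Costin}.

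The same function describes the reversed drive $-\alpha$, which has no dimer. By
Eqs.~\eqref{basic} and \eqref{mirror}, its scattering length at real $s$ is
$a^-(s)=-a(-s)=-a(-is)^*$. Applying the Stieltjes representation to
$-3\pi/4\le\arg s\le-\pi/2$, with $x=s^4$, gives
\begin{equation}\label{negative}
\int_0^\infty|\im a^-|\,\frac{d\omega}\omega=\frac\pi2\,\ell .
\end{equation}
When no $\omega_j$ is real, the integrated loss on the dimer side is therefore
exactly three times that on the other side.

{\it Discussion.---} The sum rules can be checked independently for the drive
\eqref{smithdrive}. Set $\bar a=1$ and $g=b^2/4$. Equation~\eqref{basic} is then
a three-term recurrence, solved by $1/a=1-g/Y(s)-g/Y(-is)$ with
\[
Y(s)=1-s-\cfrac{g}{1-\sqrt2\,s-\cfrac{g}{1-\sqrt3\,s-\cdots}}\;.
\]
Expanding the zeros and poles near $s=1$ and $s=1/\sqrt2$ gives
\begin{align*}
\ln|\nu_1/\omega_1|&=2g-(8+8\sqrt2)\,g^2+O(g^3),\\
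\ln|\nu_2/\omega_2|&=(12+8\sqrt2)\,g^2+O(g^3),\\
\im\omega_1&=g^2-(\tfrac83+2\sqrt2)\,g^3+O(g^4),\\
\im\omega_2&=(\tfrac83+2\sqrt2)\,g^3+O(g^4).
\end{align*}
Resonances with $j\ge3$ enter at higher order. The leading terms reproduce
$\delta$ and $\gamma$ in Eq.~\eqref{smithpar}. The first two lines add up to
$2g+4g^2$, which is the expansion of $-\frac12\ln(1-b^2)$. The last two add up to
$g^2=b^4/16$. Both sums agree with Eq.~\eqref{sinus}.

For the positions, second-order perturbation theory gives
\[
j\omega_j=1+2g\big[\sqrt{j(j+1)}-\sqrt{j(j-1)}\,\big]+O(g^2),
\]
and $j=1$ is the shift in Eq.~\eqref{smithpar}. Since $\bar E=1+2g$, the sum of
$\ln(j\omega_j/\bar E)$ over $j\le J$ telescopes at this order to
$2g[\sqrt{J(J+1)}-J]$. Its limit $g$ agrees with Eq.~\eqref{S2}.

The product formula also explains the constant $\gamma$ in
Eq.~\eqref{smithshape}. Near $s=1$, the mirror factor with $j=1$ equals
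$1+(1-i)b^2/8$ to lowest order. Its phase is the whole of $\gamma\bar a$.

Our results do not require the linearization in Eq.~\eqref{smithdrive}. Insert
$B(t)=\bar B+\tilde B\cos\omega t$ directly into Eq.~\eqref{static}, with
$\alpha$ staying finite and positive. Define
\[
y=\bar B-B_0-\Delta,\quad y_*=y\sqrt{1-\tilde B^2/y^2},\quad
z=\frac{-\tilde B}{y+y_*}.
\]
Then $a_{\rm bg}\kappa_n=\delta_{n0}+(\Delta/y_*)z^{|n|}$, and Eq.~\eqref{S3}
becomes
\begin{equation}
\sum_j\im\omega_j=
\left[\frac{\Delta\,\mathrm{Li}_{1/2}(z^2)}{a_{\rm bg}\,(y_*+\Delta)}\right]^2,
\end{equation}
where $\mathrm{Li}_{1/2}(z^2)=\sum_{n\ge1}z^{2n}/\sqrt n$. At weak drive this is
$E_Db^4/16$ multiplied by $[\bar a/(\bar a-a_{\rm bg})]^2$.

The $^7$Li example of Ref.~\cite{Smith} has $|b|=0.18$ and a dimer binding
frequency of $450$~kHz. For the drive \eqref{smithdrive}, the inelastic widths of
all resonances then total about $30$~Hz. The expansions above assign roughly
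$4\%$ of this total, and $9\%$ of the logarithm of Eq.~\eqref{S1}, to the
two-quantum resonance.

All these statements concern two atoms at threshold with zero-range interactions.
They apply to real atoms when $\alpha$ and $1/\sqrt\omega$ are large compared
with the range and the effective range. We have not derived finite-range
corrections, and we do not treat drives that cross the pole or the zero of
Eq.~\eqref{static}.

{\it Summary.---} We have extended the universal description of the MMFR from one
resonance at weak sinusoidal drive to all resonances at arbitrary amplitude and
smooth positive waveform. The scattering length is an exact product of resonant
factors and their mirror images. Three sum rules fix the combined elastic widths,
shifts and inelastic widths in terms of the drive alone. Shaping the waveform can
move loss from one frequency to another, but it cannot reduce the integrated loss
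below $(\pi/2)(\av\alpha-1/\av{1/\alpha})$, and a sinusoidal scattering length
attains this limit.

\end{document}
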